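\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem*{notation}{Notation}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\SSS}{\mathfrak S}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Gaps in sumsets with a prime summand}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Jin, the sum of two sets of integers of positive upper Banach density is piecewise syndetic. We find the exact substitute for this theorem when one or both summands are dense subsets of the primes. Let $\ell(k)$ be the greatest length of an interval in which $A+B$ never omits $k$ consecutive integers. We prove that $\sum_k 1/\log\log \ell(k)$ converges, and that every slowest growth rate allowed by this test occurs, even for summands of density close to $1$. In particular, for every large $L$ there is an interval of length $L$ on which the gaps of $A+B$ are $o(\log\log L)$. This answers Griesmer's question on two sparse summands in a sharp quantitative form.
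\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Sumsets with small gaps}

R.~Jin discovered that a sum of two dense sets of integers has bounded gaps on arbitrarily long intervals. We determine what remains of this statement when the summands are drawn from the primes. First we fix some terminology.

\begin{notation}
The set of primes is $\PP$, the letter $p$ always denotes a prime, and $\varphi$ is Euler's function. We write $[N]$ for the set of positive integers up to $N$, and $e(t)$ for $e^{2\pi it}$. An interval is a finite set of consecutive integers, and its length is its cardinality. The notation $X\ll Y$ means $X\le CY$ with $C$ absolute.
\end{notation}

\begin{definition}
Let $S\subset\Z$. Its \textit{upper Banach density} is
$$
d^*(S):=\lim_{N\to\infty}\max_{t\in\Z}\frac{|S\cap(t+[N])|}{N}.
$$
\begin{enumerate}
\item[$\bullet$] For $k\in\N$, let $\ell_S(k)$ be the supremum of the lengths of intervals all of whose subintervals of length $k$ meet $S$. Then $\ell_S$ is nondecreasing and $\ell_S(k)\ge k-1$.
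\item[$\bullet$] $S$ is \textit{piecewise syndetic} if $\ell_S(k)=\infty$ for some $k$.
\item[$\bullet$] $S$ is a \textit{Bohr set} if it contains a nonempty set $\{n:Q(n)>0\}$, where $Q$ is a real trigonometric polynomial on $\Z$. It is \textit{piecewise Bohr} if it contains the intersection of a Bohr set with a union of arbitrarily long intervals.
\end{enumerate}
\end{definition}

\begin{theorem}[\cite{Jin}, \cite{BFW}]\label{jin}
If $d^*(A)>0$ and $d^*(B)>0$, then $A+B$ is piecewise syndetic, and indeed piecewise Bohr.
\end{theorem}

Griesmer \cite{Gri} proved that one summand in Theorem \ref{jin} may be sparse, provided it is large with respect to an equidistributed sequence of measures. He showed that the primes are not an admissible summand: $\PP+B$ can fail to be piecewise syndetic when $d^*(B)$ is close to $1$. His article ends by asking what can be said about $A+B$ when both sets have positive relative density in the primes, and whether $A+A$ is then piecewise syndetic. We treat the two situations together. For $A\subset\PP$ put $\delta_N(A):=|A\cap[N]|/|\PP\cap[N]|$.

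\begin{definition}\label{pair}
A \textit{dense pair} consists of sets $A\subset\PP$ and $B\subset\Z$ satisfying one of the following conditions.
\begin{enumerate}
\item[(a)] $\limsup_N\delta_N(A)>0$ and $d^*(B)>0$.
\item[(b)] $B\subset\PP$ and $\limsup_N\min\{\delta_N(A),\delta_N(B)\}>0$.
\end{enumerate}
\end{definition}

Condition (b) holds, for instance, when $A=B$ has positive upper relative density in $\PP$. Here is our main theorem. Terms with $\ell_{A+B}(k)=\infty$ are read as $0$.

\begin{theorem}\label{main}
For every dense pair $(A,B)$,
$$
\sum_{k\ge4}\frac1{\log\log\ell_{A+B}(k)}<\infty .
$$
\end{theorem}

\subsection{Examples}

The convergence in Theorem \ref{main} is the only constraint on how small $\ell_{A+B}$ can be.

\begin{theorem}\label{sharp}
Let $\eps>0$, and let $3\le L_1\le L_2\le\cdots$ be real numbers with $\sum_k1/\log\log L_k<\infty$. There is a set $B\subset\N$ such that
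$$
\liminf_{N\to\infty}\frac{|B\cap[N]|}N>1-\eps,\qquad
\liminf_{N\to\infty}\delta_N(B\cap\PP)>1-\eps,
$$
and $\ell_{\PP+B}(k)\le L_k$ for all large $k$.
\end{theorem}

Both $(\PP,B)$ and $(B\cap\PP,B\cap\PP)$ are dense pairs with sumset inside $\PP+B$. So the test is exact in both cases of Definition \ref{pair}, and Griesmer's question on $A+A$ has a negative answer. The terms of the series are monotone, so we obtain the following.

\begin{corollary}
For every dense pair and every large $L$, there is an interval of length $L$ on which the gaps of $A+B$ are $o(\log\log L)$. Moreover,
$$
\ell_{A+B}(k)>\exp\exp(k\log k)\quad\text{for infinitely many }k.
$$
On the other hand, there are sets $A\subset\PP$ of lower relative density arbitrarily close to $1$ such that
$$
\ell_{A+A}(k)\le\exp\exp(k\log^2k)\quad\text{for all large }k.
$$
\end{corollary}

\begin{remark}
The density of $A+A$ for dense $A\subset\PP$ was studied by Ramar\'e and Ruzsa \cite{RR}, Chipeniuk and Hamel \cite{CH}, and Matom\"aki \cite{Mat}. Alsetri and Shao \cite{AS} found sets of relative density near $1$ for which $A+A$ misses a positive proportion of the even numbers. They also showed that $A+A$ contains almost all even numbers if $A$ has lower relative density at least $\delta>1/2$ in every reduced residue class. Bienvenu, Griesmer, Le, and L\^e \cite[Theorem C]{BGLL} found sets $A\subset\PP$ of relative density near $1$ for which $\PP-A$ is not piecewise syndetic.

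Thus the qualitative failure of Theorem \ref{jin} is not a new phenomenon, and the construction for Theorem \ref{sharp} is a quantitative use of the same sieve obstruction. The principal new result is Theorem \ref{main}, which shows that no other obstruction does more damage. We know of no earlier quantitative lower bound for $\ell_{A+B}$ valid for all dense pairs.
\end{remark}

\subsection{Bohr structure}

The Bohr set in Theorem \ref{jin} survives, apart from exceptions that are sparse at the doubly logarithmic scale. Put
$$
\Lambda_n:=\bigl\lceil\exp\exp(2^{n-1})\bigr\rceil .
$$

\begin{theorem}\label{bohr}
For every dense pair $(A,B)$ there is $\kappa>0$ such that, for every $\eps>0$, there are a Bohr set $R$ and integers $k_n\ge n$ with $\sum_n2^{-n}k_n<\infty$ having the following properties.
\begin{enumerate}
\item[1.] $|R\cap I|\ge\kappa|I|$ for all sufficiently long intervals $I$.
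\item[2.] For each large $n$ there is $t\in\Z$ such that every interval $I\subset[\Lambda_n]$ with $|I|\ge k_n$ satisfies
$$
|\{j\in R\cap I:t+j\notin A+B\}|\le\eps|I|.
$$
\end{enumerate}
\end{theorem}

The exceptions come from the distribution of the primes in residue classes. Sparseness alone does not produce them, as the following by-product of our method shows. Call a sequence of weights $\omega_i:[M_i]\to[0,\infty)$, with $M_i\to\infty$, \textit{regular} if
$$
\widehat\omega_i(0)\to1,\qquad \max_{\theta\ne0}|\widehat\omega_i(\theta)|\to0,
$$
and, for some $s<4$, the sum $\sum_\theta|\widehat f(\theta)|^s$ is bounded uniformly in $i$ and in $0\le f\le\omega_i$. The Fourier transform on $\Z/M_i\Z$ is normalized as in Section \ref{prelim}.

\begin{theorem}\label{equi}
Let $(\omega_i)$ and $(\omega_i')$ be regular sequences of weights on $[M_i]$, and let $A,B\subset\N$. Suppose that
$$
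\frac1{M_i}\sum_{n\in A\cap[M_i/2]}\omega_i(n)\qquad\text{and}\qquad
\frac1{M_i}\sum_{n\in B\cap[M_i/2]}\omega'_i(n)
$$
are bounded away from $0$. Then $A+B$ is piecewise Bohr.
\end{theorem}

In Section \ref{examples} we check that this covers dense subsets of random sets with about $N^{1-a}$ elements up to $N$, for any $0<a<1/3$.

\subsection{Outline of the article}

The double logarithm arises as follows. An interval of length $L$ sees every residue class modulo the product of the primes up to $w$, where $w$ is about $\log L$. To remove one such class from $\PP+B$ costs $B$ a density of about $1/\log w$. A gap of length $k$ therefore costs about $k/\log\log L$, and Theorem \ref{main} says that these costs must have a finite sum.

In Section \ref{prelim} we pass from $A+B$ to a convolution on a compact group. For two dense summands this convolution is continuous, which explains Theorem \ref{jin}. For the primes it need not be. In Section \ref{proofs} we compare it with a continuous model, and we estimate the error in two ranges. The primes above $w$ are handled by a hypercontractive inequality, outside a set of measure $e^{-w}$. The primes below $w$ are handled at every point, by averaging over a short interval. The convergence of the series then comes from the square summability of martingale differences. Section \ref{examples} contains the constructions, and Section \ref{questions} some open questions.

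\section{Preliminaries}\label{prelim}

\subsection{Limits on a compact group}

We identify $\Z/M\Z$ with $[M]$ and write $\E_n$ for the average over this group. For $\theta\in\frac1M\Z/\Z$ put
$$
\widehat u(\theta):=\E_nu(n)e(-\theta n),\qquad u*v(n):=\E_au(a)v(n-a).
$$

Fix integers $M_i\to\infty$ and a nonprincipal ultrafilter on $\N$. In this section, limits in $i$ and the phrase ``most $i$'' refer to the ultrafilter unless we say otherwise. Let $\Gamma$ be a countable subgroup of the ultraproduct of the groups $\frac1{M_i}\Z/\Z$, and represent each $\gamma\in\Gamma$ by a sequence $(\gamma_i)$. Let $K$ be the compact dual of the discrete group $\Gamma$, with Haar probability measure $m$. We regard the elements of $\Gamma$ as characters of $K$. The formula
$$
\gamma(\tau):=\lim_ie(\gamma_i)
$$
defines a point $\tau\in K$, which plays the role of the integer $1$.

Suppose that $u_i\ge0$ are functions on $\Z/M_i\Z$ with bounded means. Then $\gamma\mapsto\lim_i\widehat u_i(\gamma_i)$ is positive definite, so it is the Fourier transform of a measure on $K$. We call this the \textit{limit} of $(u_i)$. The limit of the constant function $1$ is $m$, and limits preserve inequalities. For limits of this kind in general, see \cite{Sze}.

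\subsection{A correspondence principle}

The next proposition is a limiting form of Green's transference principle \cite{Gre}; compare \cite[Proposition 3.1]{AS}.

\begin{proposition}\label{corr}
Let $f_i,g_i\ge0$ be supported in $[M_i/2]$. Suppose that $\sum_\theta(|\widehat f_i(\theta)|^s+|\widehat g_i(\theta)|^s)$ is bounded for some $s<4$. There is a countable subset $\Theta$ of the ultraproduct such that the following hold whenever $\Gamma\supset\Theta$.
\begin{enumerate}
\item[1.] The convolution of the limits of $(f_i)$ and $(g_i)$ has a density $r\in L^2(m)$.
\item[2.] If $J\subset\Z$ is finite and
$$
m\{x:r(x+j\tau)>0\text{ for all }j\in J\}>0,
$$
then for most $i$ the set $\operatorname{supp}f_i+\operatorname{supp}g_i\subset\Z$ contains a translate of $J$.
\end{enumerate}
\end{proposition}

\textit{Proof.} List the frequencies as $\theta_{i,1},\theta_{i,2},\dots$ so that $|\widehat f_i|+|\widehat g_i|$ is nonincreasing. Its value at $\theta_{i,l}$ is $O(l^{-1/s})$, so
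\begin{equation}\label{tail}
\sum_{l'>l}|\widehat f_i(\theta_{i,l'})\widehat g_i(\theta_{i,l'})|^2\le\beta_l,
\qquad\text{where }\beta_l=O(l^{1-4/s})\to0 .
\end{equation}
Let $\Theta$ consist of the elements $\theta_l:=(\theta_{i,l})_i$. The convolution in Part 1 has Fourier coefficients $c(\gamma)=\lim_i\widehat f_i(\gamma_i)\widehat g_i(\gamma_i)$. Finitely many distinct elements of $\Gamma$ have distinct representatives for most $i$. Hence (\ref{tail}) gives
$$
\sum_{\gamma\notin\{\theta_1,\dots,\theta_l\}}|c(\gamma)|^2\le\beta_l ,
$$
which proves Part 1.

Fix $l$ and put
$$
Q:=\sum_{l'\le l}c(\theta_{l'})\theta_{l'},\qquad
Q_i(n):=\sum_{l'\le l}c(\theta_{l'})e(\theta_{i,l'}n).
$$
Then $\|r-Q\|_2^2\le\beta_l$ and $\lim_i\E_n|f_i*g_i(n)-Q_i(n)|^2\le\beta_l$. If $\Psi$ is a polynomial in the variables $(z_j,\bar z_j)_{j\in J}$, orthogonality of characters gives
$$
\lim_i\E_n\Psi\bigl((Q_i(n+j))_{j\in J}\bigr)=\int\Psi\bigl((Q(x+j\tau))_{j\in J}\bigr)\,dm(x).
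$$
The $Q_i$ are uniformly bounded, so the same holds for continuous $\Psi$. Take the Lipschitz function $\Psi(z)=\min\{1,\min_j|z_j|\}$ and let $l\to\infty$. We obtain
$$
\lim_i\E_n\Psi\bigl((f_i*g_i(n+j))_{j\in J}\bigr)=\int\Psi\bigl((r(x+j\tau))_{j\in J}\bigr)\,dm(x)>0 .
$$
So, for most $i$, a fixed positive proportion of the $n\in[M_i]$ have $f_i*g_i(n+j)>0$ for all $j\in J$. All but boundedly many $n$ have $n+J\subset[M_i]$. The supports lie in $[M_i/2]$, so no reduction modulo $M_i$ occurs in their sum. This proves Part 2. \hfill$\square$

\subsection{The limit of the primes}\label{primes}

Suppose now that every positive integer divides $M_i$ for all large $i$. Let $\lambda_i(n)=1_\PP(n)\log n$ on $[M_i]$. We use two known facts, in which limits have their ordinary meaning.

\begin{enumerate}
\item[(P1)] The sum $\sum_\theta|\widehat f(\theta)|^3$ is bounded uniformly in $i$ and in $|f|\le\lambda_i$.
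\item[(P2)] If $a/q$ is a fixed reduced fraction, then $\widehat\lambda_i(a/q)$ tends to $\prod_{p\mid q}\frac{-1}{p-1}$ for squarefree $q$, and to $0$ for other $q$. For each $\eta>0$ there is $q_0$ such that, for all large $i$, we have $|\widehat\lambda_i(\theta)|\le\eta$ whenever $\theta\in\frac1{M_i}\Z/\Z$ has denominator exceeding $q_0$.
\end{enumerate}

Fact (P1) is Bourgain's restriction theorem \cite{Bou}, \cite[Theorem 2.1]{Gre}, made discrete by the Marcinkiewicz--Zygmund inequality as in \cite[Section 6]{Gre}.

Fact (P2) follows from the estimates of Siegel--Walfisz and Vinogradov; see \cite[Section 4]{Gre}. These give $\widehat\lambda_i=o(1)$ on the minor arcs. On the major arc around $a/q$ they give $\widehat\lambda_i(\theta)=c_q\,\E_ne((a/q-\theta)n)+o(1)$, where $c_q$ is the limit stated in (P2), so that $|c_q|\le1/\varphi(q)$. If $q\mid M_i$ and $\theta\ne a/q$, the average over $n$ vanishes.

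Let $\Omega:=\prod_p\Z/p\Z$. Its dual $\widehat\Omega$ consists of the fractions modulo $1$ with squarefree denominator, and we take $\Gamma\supset\widehat\Omega$. This gives a surjection $\pi:K\to\Omega$ with $\pi(\tau)=(1,1,\dots)$. We identify functions on $\Omega$ with their compositions with $\pi$, and measures on $\Omega$ with their $\ker\pi$-invariant lifts to $K$. In particular, $m$ also denotes Haar measure on $\Omega$.

Let $\mu_p$ be the uniform probability measure on the nonzero residues modulo $p$. By (P2), the limit of $(\lambda_i)$ is
$$
\mu:=\prod_p\mu_p .
$$

\subsection{Local densities}

From now on $\nu=\prod_p\nu_p$ is either $m$ or $\mu$, corresponding to cases (a) and (b) of Definition \ref{pair}. The density of $\mu_p*\nu_p$ with respect to the uniform measure is
$$
s_p(y):=\frac p{p-1}\,\nu_p\{b:b\ne y\}.
$$
If $\nu=m$, then $s_p=1$. If $\nu=\mu$, then $s_p(0)=p/(p-1)$ and $s_p(y)=1-(p-1)^{-2}$ for $y\ne0$. In both cases $s_p$ has mean $1$ and mean square at most $1+(p-1)^{-3}$. Put
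$$
\SSS_w(x):=\prod_{p\le w}s_p(x_p).
$$
These functions form an $L^2$-bounded martingale, whose limit $\SSS$ is the density of $\mu*\nu$. Since $\prod_{p>2}(1-(p-1)^{-2})>\frac12$, we have
\begin{equation}\label{sing}
\int\SSS_w^2\,dm\le3,\qquad \SSS\ge\tfrac12\SSS_w\qquad(w\ge2).
\end{equation}
Only $s_2$ can vanish, so the set $\{\SSS_w>0\}$ is the same for all $w\ge2$. For $x$ in this set define
$$
\chi_{w,x}(b):=\prod_{p\le w}\frac{1_{b_p\ne x_p}}{\nu_p\{b':b'\ne x_p\}} .
$$
This is a probability density with respect to $\nu$. It describes the second summand of $a+b$, given that $a+b\equiv x$ modulo all $p\le w$.

For a Borel function $h:\Omega\to[0,2]$, the measure $\mu*(h\nu)$ is at most $2\mu*\nu$. We write
\begin{equation}\label{H}
H:=\frac{d(\mu*(h\nu))}{dm},\qquad H_w(x):=\int h\,\chi_{w,x}\,d\nu .
\end{equation}

\section{Proof of Theorems \ref{main}, \ref{bohr}, and \ref{equi}}\label{proofs}

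\subsection{Reduction to a compact group}

Theorems \ref{main} and \ref{bohr} will follow from a statement about $K$.

\begin{proposition}\label{compact}
Let $F,G:K\to[0,1]$ be Borel functions with
$$
\sigma:=\frac12\int F\,d\mu\int G\,d\nu>0,
$$
and let $r$ be the density of $(F\mu)*(G\nu)$. For every $\eps>0$ there are a Bohr set $R$ and integers $k_n\ge n$ with $\sum_n2^{-n}k_n<\infty$ having the following properties.
\begin{enumerate}
\item[1.] $|R\cap I|\ge\sigma^2|I|/13$ for all sufficiently long intervals $I$.
\item[2.] For each large $n$ there is a set of $x\in K$, of positive Haar measure, such that every interval $I\subset[\Lambda_n]$ with $|I|\ge k_n$ satisfies
$$
|\{j\in R\cap I:r(x+j\tau)=0\}|\le\eps|I|.
$$
\end{enumerate}
\end{proposition}

We prove this in Subsections \ref{model}--\ref{finish}, after deducing the theorems.

\medskip

\textit{Proof of Theorem \ref{bohr}.} Choose $N_i\to\infty$ along which $\delta_{N_i}(A)$ is bounded away from $0$. In case (b) require the same of $\delta_{N_i}(B)$. Choose $M_i\in[2N_i,3N_i]$ so that every positive integer divides $M_i$ for large $i$, and put $f_i:=\lambda_i1_{A\cap[N_i]}$.

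In case (b), put $g_i:=\lambda_i1_{B\cap[N_i]}$. In case (a), choose $t_i$ so that $(B-t_i)\cap[N_i]$ has at least $d^*(B)N_i$ elements, and let $g_i$ be the indicator function of this set. The means of $f_i$ and $g_i$ are bounded away from $0$ for large $i$. By (P1) and Parseval's identity, Proposition \ref{corr} applies with $s=3$. Let $\Gamma$ be generated by $\Theta$ and $\widehat\Omega$.

By Subsection \ref{primes}, the limits of $(f_i)$ and $(g_i)$ have the form $F\mu$ and $G\nu$, with $0\le F,G\le1$ and $\sigma>0$. Apply Proposition \ref{compact}, and put $\kappa=\sigma^2/13$. For large $n$, consider the points $x$ in Part 2 of that proposition. The set $\{j\in[\Lambda_n]:r(x+j\tau)>0\}$ takes finitely many values, so it equals a fixed $J$ for a set of these $x$ of positive measure. By Proposition \ref{corr}, $A+B$ contains a translate $t+J$. This $t$ has the required property. \hfill$\square$

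\medskip

\textit{Proof of Theorem \ref{main}.} Write $\ell=\ell_{A+B}$ and apply Theorem \ref{bohr} with $\eps=\kappa/2$. For large $n$, every subinterval of $t+[\Lambda_n]$ of length $k_n$ meets $A+B$. Hence $\log\log\ell(k_n)\ge2^{n-1}$.

For such $n$, every $k$ with $2^{n-2}\le\log\log\ell(k)<2^{n-1}$ satisfies $k<k_n$. These $k$ contribute at most $2^{2-n}k_n$ to the series, and the sum of these contributions is finite. Since $\ell(k)\ge k-1$, only finitely many nonzero terms remain. \hfill$\square$

\medskip

\textit{Proof of Theorem \ref{equi}.} Apply Proposition \ref{corr} to $f_i=\omega_i1_{A\cap[M_i/2]}$ and $g_i=\omega_i'1_{B\cap[M_i/2]}$. Both sequences of weights have limit $m$. Hence $r=F*G$, for bounded nonnegative functions $F,G$ with positive integrals. So we may take $r$ continuous, and $r(x_0)>0$ for some $x_0$.

Choose a real trigonometric polynomial $Q$ on $K$ with $Q(x_0)>0$ and $\{Q\ge0\}\subset\{r>0\}$. By compactness there is a neighborhood $U$ of $0$ with $\{Q\ge0\}+U\subset\{r>0\}$. Let $R$ be the Bohr set $\{j:Q(x_0+j\tau)>0\}$. Then $r(x+j\tau)>0$ for all $x\in x_0+U$ and $j\in R$. So $A+B$ contains a translate of $R\cap[L]$ for every $L$. Every set with this property is piecewise Bohr \cite[Section 2.5]{Gri}. \hfill$\square$

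\subsection{The continuous model}\label{model}

We first treat trigonometric polynomials. It is important that the constants in the next lemma do not depend on their degrees.

\begin{lemma}\label{mainterm}
Let $F_0,G_0:K\to[0,1]$ be trigonometric polynomials with $\int F_0\,d\mu\int G_0\,d\nu\ge\sigma>0$, and let $r_0$ be the density of $(F_0\mu)*(G_0\nu)$. There is an open set $O\subset K$ with $m(O)\ge\sigma^2/12$ such that, for every $w\ge2$,
$$
\SSS_w>0\ \text{ on }O,\qquad r_0\ge\frac\sigma4\,\SSS_w\ \text{ almost everywhere on }O .
$$
\end{lemma}

\textit{Proof.} The frequencies of $F_0$ and $G_0$ generate a finitely generated group $\Gamma_0$. Its torsion subgroup is finite. Choose $z\ge2$ at least as large as every prime dividing the order of this subgroup. Write $\widehat\Omega=\widehat\Omega_{\le z}\oplus\widehat\Omega_{>z}$, according to the prime factors of the denominators, and put $\Gamma_1:=\Gamma_0+\widehat\Omega_{\le z}$. Then $\Gamma_1\cap\widehat\Omega_{>z}=\{0\}$.

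Obtain $\mu'$ and $\nu'$ from $\mu$ and $\nu$ by replacing the factors with $p>z$ by uniform measures. The Fourier transform of $F_0\mu$ vanishes outside $\Gamma_1\oplus\widehat\Omega_{>z}$, and
$$
\widehat{F_0\mu}(\gamma_1+\gamma_2)=\widehat{F_0\mu'}(\gamma_1)\,\widehat\mu(\gamma_2)
\qquad(\gamma_1\in\Gamma_1,\ \gamma_2\in\widehat\Omega_{>z}).
$$
The same holds for $G_0\nu$. Comparing Fourier coefficients gives
$$
r_0=\rho\prod_{p>z}s_p,
$$
where $\rho$ is the density of $(F_0\mu')*(G_0\nu')$. This $\rho$ is a trigonometric polynomial with $0\le\rho\le\SSS_z$ and $\int\rho\,dm\ge\sigma$.

Let $O:=\{\rho>\frac\sigma2\SSS_z\}$. This set is open, and $\SSS_z>0$ on it. By (\ref{sing}),
$$
\frac\sigma2\le\int_O\rho\,dm\le\int_O\SSS_z\,dm\le\sqrt{3m(O)} .
$$
Almost everywhere on $O$ we have $r_0\ge\frac\sigma2\SSS\ge\frac\sigma4\SSS_w$. \hfill$\square$

\subsection{Large primes}

The error in the continuous model will have the form $H$ of (\ref{H}). We show that $H$ is controlled by its finite counterpart $H_w$ outside an exponentially small set. The argument tensorizes an inequality for a single prime, in the manner of Bonami \cite{Bon}.

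\begin{lemma}\label{large}
Let $h:\Omega\to[0,2]$ and let $w\ge2$ be an integer. Then
$$
m\bigl\{x:\SSS_w(x)>0,\ H(x)>11\,\SSS_w(x)\sqrt{H_w(x)}\bigr\}\le e^{-w}.
$$
\end{lemma}

\textit{Proof.} For $p>w$ and $u\ge0$ on $\Z/p\Z$, the density of $\mu_p*(u\nu_p)$ is
$$
T_pu(y):=\frac p{p-1}\sum_{b\ne y}u(b)\nu_p(b).
$$
We claim that
\begin{equation}\label{oneprime}
\|T_pu\|_{L^w}\le\exp\Bigl(\frac w{p(p-1)}\Bigr)\|u\|_{L^2(\nu_p)},
\end{equation}
where the left side refers to the uniform probability measure.

We may assume $\int u\,d\nu_p=1$. Then $V:=\int u^2\,d\nu_p$ lies in $[1,p]$. The numbers $v_y:=u(y)\nu_p(y)$ are nonnegative and satisfy
$$
\sum_yv_y=1,\qquad\sum_yv_y^2\le\frac V{p-1},\qquad T_pu(y)=\frac p{p-1}(1-v_y).
$$
Since $(1-v)^w\le1-wv+w^2v^2/2$ for $0\le v\le1$,
\begin{align*}
\|T_pu\|_{L^w}^w&\le\Bigl(\frac p{p-1}\Bigr)^w\Bigl(1-\frac wp+\frac{w^2V}{2p(p-1)}\Bigr)\\
&\le\exp\Bigl(\frac{w+w^2V/2}{p(p-1)}\Bigr).
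\end{align*}
Now use $2\le w\le p-1$ and $(V-1)/p\le(V-1)/V\le\log V$. We get
$$
\log\|T_pu\|_{L^w}\le\frac{1+w/2}{p(p-1)}+\frac{w(V-1)}{2p(p-1)}
\le\frac w{p(p-1)}+\frac12\log V,
$$
which is (\ref{oneprime}).

As $w\ge2$, Minkowski's integral inequality allows us to apply (\ref{oneprime}) one coordinate at a time, for any finite set of primes exceeding $w$. The product of the constants is at most $e$, because $\sum_{n>w}1/(n(n-1))=1/w$.

Use the subscripts $\le$ and $>$ for the coordinates $p\le w$ and $p>w$. For bounded $u\ge0$ on $\Omega_>$, let $Tu$ be the density of $\mu_>*(u\nu_>)$. The conditional expectation of $Tu$ on finitely many coordinates is obtained by applying the corresponding $T_p$ to the $\nu_>$-conditional expectation of $u$. By martingale convergence,
\begin{equation}\label{hyper}
\|Tu\|_{L^w(m_>)}\le e\,\|u\|_{L^2(\nu_>)} .
\end{equation}

Fix $x_\le$ with $\SSS_w(x)>0$, and put
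$$
u(b_>):=\int h(b_\le,b_>)\chi_{w,x}(b_\le)\,d\nu_\le(b_\le).
$$
Then $H(x)=\SSS_w(x)\,Tu(x_>)$ for almost every $x_>$. Also $0\le u\le2$ and $\int u\,d\nu_>=H_w(x)$, so $\|u\|_2^2\le2H_w(x)$. By (\ref{hyper}) and Markov's inequality, the set where $Tu>e^2\sqrt{2H_w(x)}$ has measure at most $e^{-w}$. Since $e^2\sqrt2<11$, averaging over $x_\le$ completes the proof. \hfill$\square$

\subsection{Small primes}

Put $w_n:=\lceil\exp(2^n)\rceil$ for $n\ge0$. For $x\in\Omega$ and $j\in\Z$, we write $x+j$ for $x+j\pi(\tau)$. The next estimate has no exceptional set.

\begin{lemma}\label{small}
There is an absolute constant $C_1$ such that for every $h:\Omega\to[0,2]$ there are numbers $D_n\ge0$ with $\sum_nD_n^2<\infty$ and the following property. Let $x\in\Omega$, $n\ge1$, and $\eps>0$. Let $J$ be a subset of an interval of length $k$, with $|J|\ge\eps k$ and $\SSS_{w_n}(x+j)>0$ for all $j\in J$. Then
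$$
\frac1{|J|}\sum_{j\in J}H_{w_n}(x+j)\le\frac{C_1}\eps\Bigl(\|h\|_{L^2(\nu)}+\sqrt{\frac{2^n}k}\,D_n\Bigr).
$$
\end{lemma}

\textit{Proof.} All norms, inner products, and conditional expectations here refer to $\nu$. Let $\mathcal F_l$ be the $\sigma$-algebra generated by the coordinates $p\le w_l$, and put
$$
\psi_l:=\frac1{|J|}\sum_{j\in J}\chi_{w_l,x+j}.
$$
Then $\E(\psi_n|\mathcal F_l)=\psi_l$ for $l\le n$. We first show that
\begin{equation}\label{energy}
\|\psi_l\|_2^2\ll\eps^{-2}\Bigl(1+\frac{2^l}k\Bigr).
\end{equation}

The inner product $\langle\chi_{w_l,x+j},\chi_{w_l,x+j'}\rangle$ is a product over $p\le w_l$. If $p\nmid j-j'$, the two excluded residues are distinct. Writing $\alpha,\beta$ for their $\nu_p$-measures, the factor at $p$ is
$$
\frac{1-\alpha-\beta}{(1-\alpha)(1-\beta)}\le1 .
$$
If $p\mid j-j'$, the factor is at most $(p-1)/(p-2)$ for $p>2$, and at most $2$ for $p=2$. So the inner product is $\ll\log w_l\ll2^l$ when $j=j'$, by Mertens' theorem. It is $\ll d/\varphi(d)$ when $d=|j-j'|\ne0$. Since
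\begin{equation}\label{euler}
\sum_{d\le k}\frac d{\varphi(d)}\ll k,
\end{equation}
the sum over $j,j'\in J$ is $\ll k2^l+k^2$. This proves (\ref{energy}).

Now put $h_l:=\E(h|\mathcal F_l)$ and $d_l:=\|h_l-h_{l-1}\|_2$ for $l\ge1$. By orthogonality, $\sum_ld_l^2\le\|h\|_2^2$. Young's inequality shows that
$$
D_n:=\sum_{l=1}^n2^{(l-n)/2}d_l
$$
is also square summable. With $l_0:=\min\{n,\lfloor\log_2k\rfloor\}$, the average in the lemma equals
$$
\langle h_n,\psi_n\rangle=\langle h_{l_0},\psi_{l_0}\rangle+\sum_{l_0<l\le n}\langle h_l-h_{l-1},\psi_l\rangle .
$$
By (\ref{energy}), the first term is $\ll\eps^{-1}\|h\|_2$. For $l_0<l\le n$ we have $2^l>k$, so the term with index $l$ is $\ll\eps^{-1}(2^l/k)^{1/2}d_l$. Adding these bounds proves the lemma. \hfill$\square$

\subsection{Proof of Proposition \ref{compact}}\label{finish}

Put $\eta:=(\sigma/44)^2$. We choose trigonometric polynomials $F_0,G_0:K\to[0,1]$ approximating $F$ in $L^1(\mu)$ and $G$ in $L^1(\nu)$, to an accuracy specified below. Let $r_0$ be as in Lemma \ref{mainterm}. For all $a,b\in K$,
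$$
F(a)G(b)\ge F_0(a)G_0(b)-|F-F_0|(a)-|G-G_0|(b).
$$
Define a function $h:\Omega\to[0,2]$ by
$$
h:=\begin{cases}
\E_\mu\bigl(|F-F_0|+|G-G_0|\,\big|\,\pi\bigr)&\text{if }\nu=\mu,\\[2pt]
\int|F-F_0|\,d\mu+\E_m\bigl(|G-G_0|\,\big|\,\pi\bigr)&\text{if }\nu=m.
\end{cases}
$$
Since $\mu$ and $\nu$ are invariant under $\ker\pi$, the inequality above gives
\begin{equation}\label{compare}
r\ge r_0-H\quad\text{almost everywhere}.
\end{equation}
Moreover,
$$
\|h\|_{L^2(\nu)}^2\le2\int h\,d\nu=2\|F-F_0\|_{L^1(\mu)}+2\|G-G_0\|_{L^1(\nu)} .
$$
We take the approximations so close that
\begin{equation}\label{choice}
\int F_0\,d\mu\int G_0\,d\nu\ge\sigma,\qquad\frac{C_1}\eps\|h\|_{L^2(\nu)}<\frac\eta2 .
\end{equation}
Let $O$ be given by Lemma \ref{mainterm} and $(D_n)$ by Lemma \ref{small}. Put
$$
k_n:=\max\Bigl\{n,\Bigl\lceil\Bigl(\frac{2C_1}{\eps\eta}\Bigr)^22^nD_n^2\Bigr\rceil\Bigr\}.
$$
Then $\sum_n2^{-n}k_n<\infty$.

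Next we choose the Bohr set. As $m(O)\ge\sigma^2/12$, there is a continuous function between $0$ and $1_O$ with integral exceeding $\sigma^2/13$. Subtracting a small constant and approximating uniformly, we obtain a real trigonometric polynomial $Q$ on $K$ with
$$
Q\le1,\qquad\{Q\ge0\}\subset O,\qquad\int Q\,dm>\sigma^2/13 .
$$
The mean of the trigonometric polynomial $j\mapsto Q(x+j\tau)$ is a function of $x$ with the same integral as $Q$. So it exceeds $\sigma^2/13$ at some point $x_0$. Put
$$
R:=\{j\in\Z:Q(x_0+j\tau)>0\}.
$$
The averages of a trigonometric polynomial over long intervals converge uniformly to its mean, and $1_R(j)\ge Q(x_0+j\tau)$. This proves Part 1. Choose a neighborhood $U$ of $0$ with $\{Q\ge0\}+U\subset O$. Then
\begin{equation}\label{inO}
x+j\tau\in O\qquad(x\in x_0+U,\ j\in R).
\end{equation}

By Lemmas \ref{mainterm} and \ref{large} and by (\ref{compare}), there is a set $Z_n\subset K$ with $m(Z_n)\le e^{-w_n}$ such that, for $y\in O\setminus Z_n$,
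$$
r(y)\ge\SSS_{w_n}(y)\Bigl(\frac\sigma4-11\sqrt{H_{w_n}(y)}\Bigr).
$$
Since $\SSS_{w_n}>0$ on $O$, it follows that
\begin{equation}\label{zero}
y\in O\setminus Z_n\ \text{ and }\ r(y)=0\quad\Longrightarrow\quad H_{w_n}(y)\ge\eta .
\end{equation}

We have $\Lambda_ne^{-w_n}\to0$. So for large $n$, the points $x\in x_0+U$ with $x+j\tau\notin Z_n$ for all $j\in[\Lambda_n]$ form a set of positive measure. Fix such an $x$ and an interval $I\subset[\Lambda_n]$ with $|I|\ge k_n$. Let
$$
J:=\{j\in R\cap I:r(x+j\tau)=0\},
$$
and suppose that $|J|>\eps|I|$. By (\ref{inO}) and (\ref{zero}), we have $H_{w_n}(x+j\tau)\ge\eta$ for all $j\in J$. But Lemma \ref{small}, (\ref{choice}), and the choice of $k_n$ show that the average of these numbers is less than $\eta$. This contradiction proves Part 2. \hfill$\square$

\section{Examples}\label{examples}

\subsection{Proof of Theorem \ref{sharp}}

We use the upper bound sieve in the following form \cite[Theorem 2.2]{HR}. If $\varrho(p)\le2$ residue classes are removed for each $p\le\sqrt X$, then the number of elements of $[X]$ that remain is
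\begin{equation}\label{sieve}
\ll X\prod_{p\le\sqrt X}\Bigl(1-\frac{\varrho(p)}p\Bigr).
\end{equation}

For a large constant $w^*$, put
$$
w(j):=\max\{w^*,\tfrac14\log L_j\},\qquad\delta:=\sum_{j\ge1}\frac1{\log w(j)} .
$$
The series converges, and $\delta\to0$ as $w^*\to\infty$ by dominated convergence. We assume $\delta<1/3$. By monotonicity $j/\log w(j)\le\delta$, so $w(j)\ge e^{3j}\ge2j$. Let $W_k$ be the product of the primes up to $2w(k)$. For large $w^*$, Chebyshev's estimates give
$$
w(k)^3\le W_k\le16^{w(k)} .
$$

Let $B$ be the set of all $b\in\N$ satisfying these two conditions.
\begin{enumerate}
\item[(i)] For every $j\ge1$, the number $b+j$ has a prime factor at most $w(j)$.
\item[(ii)] For every $k\ge1$ and $2\le i\le2w(k)$, the number $b+i$ is not a multiple of $W_k$.
\end{enumerate}

We first find the gaps. Suppose that $p+b=tW_k-j$, where $b\in B$, $t\in\Z$, and $1\le j\le k$. By (i), $b+j$ has a prime factor at most $w(k)$. This factor divides $W_k$, hence also $p$, so $p\le w(k)$. Then $i=j+p$ violates (ii). Thus $\PP+B$ omits the $k$ integers preceding each multiple of $W_k$. For large $k$ we have $w(k)=\frac14\log L_k$, and therefore
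$$
\ell_{\PP+B}(k)\le W_k+k\le L_k^{0.7}+k\le L_k .
$$

It remains to estimate the densities. Let $E_j$ be the set of $b\in\N$ violating (i) for a given $j$. Each such $b$ has $b+j>w(j)$, so $E_j\cap[X]$ is empty unless $X>w(j)/2$. In that case put $z:=\min\{w(j),\sqrt X\}$, so that $\log z\gg\log w(j)$. Remove the class $-j$ modulo each $p\le z$. By (\ref{sieve}),
$$
|E_j\cap[X]|\ll\frac X{\log w(j)} .
$$
Now remove also the class $0$ modulo each $p\le\sqrt X$. The two classes coincide only if $p\mid j$, so
$$
|E_j\cap\PP\cap(\sqrt X,X]|\ll\frac j{\varphi(j)}\cdot\frac X{\log X\,\log w(j)} .
$$
By (\ref{euler}) and partial summation, $\sum_j j/(\varphi(j)\log w(j))\ll\delta$. Hence condition (i) excludes $O(\delta X)$ elements of $[X]$, and at most $\sqrt X+O(\delta X/\log X)$ primes in $[X]$.

An integer violating (ii) for a given $k$ is at least $W_k/2$. So there are $\ll Xw(k)/W_k\le X/w(k)^2$ of them in $[X]$, and the sum over $k$ is $\ll\delta X$. No prime $b$ violates (ii). Indeed, a prime factor of $i$ would divide $b$, so that $b+i\le4w(k)<W_k$. Taking $w^*$ large completes the proof. \hfill$\square$

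\subsection{Random sets}

Fix $0<a<1/3$. Let $S$ contain each $n\in\N$ independently with probability $n^{-a}$, and put $\omega(n):=n^a1_S(n)$. We check that the restrictions of $\omega$ to $[M]$ are almost surely regular. The argument is that of Tomas and Stein; see \cite[Section 2]{Gre}.

Choose $b$ with $a<b<(1-a)/2$. By Bernstein's inequality and the Borel--Cantelli lemma, almost surely
$$
|\widehat\omega(\theta)-1_{\theta=0}|\le M^{-b}
$$
for all large $M$ and all $\theta\in\frac1M\Z/\Z$. Let $0\le f\le\omega$, and suppose that $|\widehat f(\theta)|\ge t$ for exactly $n(t)$ frequencies $\theta$. Summing over them with suitable phases and applying the Cauchy--Schwarz inequality with weight $\omega$, we get
$$
t^2n(t)^2\le2\bigl(2n(t)+n(t)^2M^{-b}\bigr).
$$
Thus $n(t)\le8t^{-2}$ when $t^2\ge4M^{-b}$. For the smaller coefficients we use $\sum_\theta|\widehat f(\theta)|^2\le2M^a$. It follows that $\sum_\theta|\widehat f(\theta)|^s$ is bounded for $s=2+2a/b<4$.

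By Theorem \ref{equi}, almost surely every $A\subset S$ of positive upper relative density has $A+A$ piecewise Bohr. These sets are far sparser than the primes.

\section{Questions}\label{questions}

The article \cite{Gri} gives other sparse sets whose sum with a dense set need not be piecewise syndetic. For the sums of two squares, the local obstruction involves only half of the primes. This suggests a different exponent in the test.

\begin{question}
Let $A$ be the set of sums of two squares, and let $d^*(B)>0$. Must $\sum_{k\ge4}(\log\log\ell_{A+B}(k))^{-1/2}$ converge?
\end{question}

For the squares, the local measures are far from uniform at every prime, and the proof of Lemma \ref{large} breaks down.

\begin{question}
Let $A=\{n^2:n\in\N\}$. How slowly can $\ell_{A+B}(k)$ grow when $d^*(B)>0$?
\end{question}

Finally, Theorem \ref{sharp} discards a small set of primes and says nothing about the sumset of the discarded set.

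\begin{question}
If $\PP=A_1\cup\dots\cup A_r$, must some $A_i+A_i$ be piecewise syndetic?
\end{question}

\end{document}
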